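\documentclass[11pt]{article}

\usepackage[a4paper,top=2cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of Transitivity for Non-Uniform Dice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  H\k{a}z\l a, Mossel, Ross and Zheng proved that three $n$-sided dice with
  i.i.d.~faces from a non-uniform, centered, continuous distribution,
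  conditioned to have face-sums zero, are transitive with high probability.
  We give a short proof of their theorem. Cutting each die in half removes the
  need for Edgeworth expansions and covariance calculations, and one
  application of Plancherel's identity gives the required anti-concentration.
  The proof works for every bounded non-uniform density with mean zero and
  finite variance.
\end{abstract}

\section{Introduction}

Three dice can be numbered so that the first tends to roll higher than the
second, the second higher than the third, and the third higher than the first.
Whether this is common among random dice depends delicately on the model. When
all face-sums are required to be equal, uniformly distributed faces often
produce such cycles, while other distributions almost never do. This paper gives
a simple proof of the second fact. We first state the result, and then describe
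the argument and where its ingredients come from.

\subsection{Intransitive dice: The model and the theorem}

An \emph{$n$-sided die} is a vector $a=(a_1,\ldots,a_n)\in\R^n$, and its
\emph{face-sum} is $a_1+\cdots+a_n$. Die $a$ \emph{beats} die $b$ if
\[
  \sum_{i,j=1}^n \sgn(a_i-b_j)>0\;.
\]
Three dice are \emph{transitive} if this relation orders them linearly, and
\emph{intransitive} if it forms a cycle.

Conrey, Gabbard, Grant, Liu and Morrison \cite{CGGLM} conjectured that three
random multisets of $n$ elements of $\{1,\ldots,n\}$, each with sum $n(n+1)/2$,
are intransitive with probability tending to $1/4$. Polymath \cite{Pol} proved
the version for sequences, and Sah and Sawhney \cite{SS} proved the conjecture
itself. Cornacchia and H\k{a}z\l a \cite{CH} treated faces that are uniform in
an interval. Without the constraint on face-sums, cycles are rare, see
\cite{HMRZ,Coe}. H\k{a}z\l a, Mossel, Ross and Zheng
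\cite[Theorem~1.1]{HMRZ} discovered that they are also rare with the constraint,
once the faces are not uniform. We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
  Let $f$ be a bounded probability density with mean zero, variance one and
  {\rm CDF} $F$, whose law is not uniform on $[-\sqrt3,\sqrt3\,]$. Let $a,b,c$
  be independent $n$-sided dice with i.i.d.~faces of density $f$, and write
  $\cE_0$ for the event that all three face-sums vanish. As $n\to\infty$:
  \begin{enumerate}
  \item Given $\cE_0$, with probability $1-o(1)$,
    \[
      a \text{ beats } b
      \quad\Longleftrightarrow\quad
      \sum_{i=1}^n F(a_i)>\sum_{i=1}^n F(b_i)\;.
    \]
  \item $\Pr[a,b,c\text{ are transitive}\mid\cE_0]\to1$.
  \end{enumerate}
\end{theorem}

The statement in \cite{HMRZ} asks that $f$ have six moments and be continuous on
its support, a closed interval. Its authors then assert that such an $f$ is
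bounded, and their proof uses this. On an infinite interval boundedness is not
automatic, and Appendix~\ref{sec:appendix} shows that the conclusion can fail
without it. It must therefore be counted among their hypotheses. With that
reading, Theorem~\ref{thm:main} contains their theorem. It needs no continuity,
no condition on the support and no moments beyond the second.

\subsection{Intransitive dice: The argument and its sources}

We keep the outline of \cite{HMRZ}. The margin by which $a$ beats $b$ equals
$2nV+R$, where $V=\sum_i F(a_i)-\sum_i F(b_i)$, and one has to show that the
remainder $R$ is small while $V$ is not. In \cite{HMRZ} the first step is the
conditional estimate $\E R^2=o(n^3)$. It is obtained by evaluating seven
conditional probabilities with a second-order Edgeworth expansion, after which
the main terms cancel. The second step must then show that $V$ is spread out on
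the scale $\sqrt n$. This is done by pairing faces, proving a conditional
concentration lemma and applying the Berry--Esseen theorem.

Our observation is that the cancellation can be performed before conditioning.
For independent faces, $R$ is a sum of $n^2$ bounded orthogonal terms. On
\emph{half} of a die, conditioning increases probabilities by a factor of at
most two, and $R$ is a sum of four pieces that each involve only half of $a$ and
half of $b$. This gives the stronger bound $\E R^2=O(n^2)$ with no calculation.
It is then enough to show that $|V|\to\infty$ in probability, at no particular
rate, which only requires the characteristic function of $V$ at fixed
frequencies.

The tools are classical. The splitting of the margin is Hoeffding's
decomposition \cite{Hoe} of the Mann--Whitney statistic. Comparing part of a
conditioned sample with an independent sample is a standard device, see for
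example Diaconis and Freedman \cite{DF}. The formula for a conditional
characteristic function goes back to Bartlett \cite{Bar}, and Holst \cite{Hol}
proved general limit theorems for sums and $U$-statistics of conditioned samples.
For uniform dice, Fourier estimates are central to \cite{Pol,CH,SS}, and for
Gaussian faces the bound $O(n^2)$ is already indicated in \cite{HMRZ}. Our
contribution is to combine these tools into a short proof. The only limit theorem
we use is the ordinary one-dimensional local limit theorem, without a rate.

\paragraph{Organization of the paper}
Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}.
Appendix~\ref{sec:appendix} gives the example with an unbounded density and is
not needed for the proof.

\section{Transitivity for bounded non-uniform densities}\label{sec:proof}

Write $f^{*m}$ for the $m$-fold convolution of $f$. Gnedenko's local limit
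theorem \cite[Chapter~VII, Theorem~7]{Pet} says that if a density $f$ has mean
zero and variance one, and $f$ or some convolution power of $f$ is bounded, then
$\sqrt m\,f^{*m}(x\sqrt m)\to e^{-x^2/2}/\sqrt{2\pi}$ uniformly in $x$. In
particular, as $m\to\infty$,
\begin{equation}\label{eq:llt}
  \sup_x f^{*m}(x)\sim f^{*m}(0)\sim(2\pi m)^{-1/2}\;.
\end{equation}
We take $n$ large throughout, so $f^{*n}(0)>0$. Conditioning on $\cE_0$ has its
usual meaning: the dice remain independent, and the first $n-1$ faces of each
have joint density
\begin{equation}\label{eq:law}
  \frac{f(x_1)\cdots f(x_n)}{f^{*n}(0)}\;,
  \qquad\text{where the last face is } x_n:=-x_1-\cdots-x_{n-1}\;.
\end{equation}
This law is symmetric in all $n$ faces. Expectations in which $\cE_0$ is not
displayed refer to independent faces. We let $X$ be a random variable with
density $f$, so that $F(X)$ is uniform in $(0,1)$.

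Define
\[
  h(x,y):=\sgn(x-y)-2F(x)+2F(y)\;,\qquad
  V:=\sum_{i=1}^n\big(F(a_i)-F(b_i)\big)\;,\qquad
  R:=\sum_{i,j=1}^n h(a_i,b_j)\;.
\]
Then
\begin{equation}\label{eq:margin}
  \sum_{i,j=1}^n\sgn(a_i-b_j)=2nV+R\;,
\end{equation}
and the theorem comes from one estimate for each term.

\begin{proposition}\label{prop:remainder}
  For all large $n$, we have $\E[R^2\mid\cE_0]\le16n^2$.
\end{proposition}

\begin{proposition}\label{prop:anti}
  For each fixed $K>0$, we have $\Pr\big[|V|\le K\mid\cE_0\big]\to0$ as
  $n\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming the propositions]
  For fixed $K>0$, the propositions and Markov's inequality give
  \[
    \Pr\big[|R|\ge2n|V|\mid\cE_0\big]
    \le\Pr\big[|V|\le K\mid\cE_0\big]+\Pr\big[|R|\ge2nK\mid\cE_0\big]
    \le o(1)+\frac{4}{K^2}\;.
  \]
  Since $K$ is arbitrary, $|R|<2n|V|$ with conditional probability $1-o(1)$. On
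  that event $V\ne0$ and the margin \eqref{eq:margin} has the sign of $V$, which
  proves the first statement. Applying this to all three pairs of dice, we see
  that with conditional probability $1-o(1)$ the sums $\sum_iF(a_i)$,
  $\sum_iF(b_i)$, $\sum_iF(c_i)$ are distinct and their order is the ``beats''
  relation. This proves the second statement.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:remainder}}

Since $F$ is nondecreasing with values in $[0,1]$, we have $|h|\le1$. For every
$x$,
\[
  \E\,h(x,X)=\big(2F(x)-1\big)-2F(x)+1=0\;,
\]
and $\E\,h(X,x)=0$ by antisymmetry. Hence, without conditioning, the terms
$h(a_i,b_j)$ are orthogonal: in a product of two different terms, some face
occurs in only one factor and can be integrated out first.

Split $\{1,\ldots,n\}$ into two halves, of sizes $\lfloor n/2\rfloor$ and
$\lceil n/2\rceil$. If $I$ is either half, then by \eqref{eq:law} and
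\eqref{eq:llt} the conditional density of $(a_i)_{i\in I}$ is
\begin{equation}\label{eq:half}
  \frac{f^{*(n-|I|)}\big(-\sum_{i\in I}x_i\big)}{f^{*n}(0)}\prod_{i\in I}f(x_i)
  \le\big(\sqrt2+o(1)\big)\prod_{i\in I}f(x_i)\le2\prod_{i\in I}f(x_i)\;.
\end{equation}
For halves $I$ and $J$, possibly equal, let
$R_{IJ}:=\sum_{i\in I,\,j\in J}h(a_i,b_j)$. Using \eqref{eq:half} for both dice
and then orthogonality,
\[
  \E[R_{IJ}^2\mid\cE_0]\le4\,\E[R_{IJ}^2]\le4|I||J|\;.
\]
As $R$ is the sum of the four variables $R_{IJ}$, Cauchy--Schwarz gives
$\E[R^2\mid\cE_0]\le4\sum_{I,J}4|I||J|=16n^2$.\qed

\subsection{Proof of Proposition~\ref{prop:anti}}

For $t\in\R$, let
\[
  g_t(x):=e^{\ii tF(x)}f(x)\;,\qquad
  \widehat g_t(s):=\int e^{\ii sx}g_t(x)\,dx=\E\,e^{\ii(sX+tF(X))}\;,\qquad
  \rho(t):=\sup_s|\widehat g_t(s)|\le1\;.
\]

We claim that $\rho(t)<1$ for all but countably many $t$. This is the only place
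where non-uniformity is used. The support of $(X,F(X))$ does not lie on a line,
since otherwise $X$ would be an affine function of $F(X)$, and hence uniform. Fix
three non-collinear points $z_0,z_1,z_2$ of this support, and suppose that
$\rho(t)=1$. The function $\widehat g_t$ is continuous and vanishes at infinity
by the Riemann--Lebesgue lemma, so $|\widehat g_t(s)|=1$ for some $s$. Then
$e^{\ii(sX+tF(X))}$ is almost surely constant, and by continuity
\[
  (s,t)\cdot(z_1-z_0)\in2\pi\mathbb Z\;,\qquad
  (s,t)\cdot(z_2-z_0)\in2\pi\mathbb Z\;.
\]
These two inner products determine $(s,t)$, which proves the claim.

By \eqref{eq:law}, the conditional characteristic function of $\sum_jF(a_j)$ is
\[
  \varphi_n(t):=\E\Big[e^{\ii t\sum_jF(a_j)}\Bigm|\cE_0\Big]
  =\frac{g_t^{*n}(0)}{f^{*n}(0)}\;.
\]
Since $g_t$ is bounded and integrable, it lies in $L^2$, and $g_t^{*n}$ is
continuous for $n\ge2$. Fourier inversion and Plancherel's identity give
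\begin{equation}\label{eq:plancherel}
  |g_t^{*n}(0)|\le\frac1{2\pi}\int|\widehat g_t(s)|^n\,ds
  \le\rho(t)^{n-2}\int f(x)^2\,dx\;.
\end{equation}
So $|\varphi_n(t)|=O\big(\sqrt n\,\rho(t)^{n-2}\big)$ by \eqref{eq:llt}, and
$\varphi_n(t)\to0$ for almost every $t$.

Given $\cE_0$, the dice $a$ and $b$ are i.i.d., so $V$ has characteristic
function $|\varphi_n|^2\le1$. Averaging it against a Gaussian and using dominated
convergence,
\[
  e^{-K^2/2}\,\Pr\big[|V|\le K\mid\cE_0\big]
  \le\E\big[e^{-V^2/2}\mid\cE_0\big]
  =\int|\varphi_n(t)|^2\,\frac{e^{-t^2/2}}{\sqrt{2\pi}}\,dt\longrightarrow0\;.
\]
This completes the proof of the proposition, and of Theorem~\ref{thm:main}.\qed

\begin{remark}
  The same proof gives two extensions suggested in \cite{HMRZ}.

  (i) It is enough that $f^{*k}$ be bounded for some $k$. Then \eqref{eq:llt}
  still holds, and $|g_t^{*k}|\le f^{*k}$ gives \eqref{eq:plancherel} for
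  $n\ge2k$ with right-hand side $\rho(t)^{n-2k}\int(f^{*k})^2$.

  (ii) Both conclusions hold for standard Cauchy faces. Here \eqref{eq:llt} is
  replaced by $\sup_xf^{*m}(x)=f^{*m}(0)=1/(\pi m)$. The final factor in
  \eqref{eq:half} becomes $3$, and $|\varphi_n(t)|=O(n\rho(t)^{n-2})$.
\end{remark}

\begin{remark}
  Proposition~\ref{prop:remainder} is stronger than its counterpart in
  \cite{HMRZ}, while Proposition~\ref{prop:anti} is weaker. We do not recover
  their anti-concentration bound on the scale $\sqrt n$, which the theorem does
  not require.
\end{remark}

\appendix
\section{An unbounded density with intransitive dice}\label{sec:appendix}

This appendix justifies reading boundedness into the hypotheses of \cite{HMRZ}.
The idea is that very thin spikes in $f$ can dominate the conditional law, and so
plant the classical cycle $(2,4,9)$, $(1,6,8)$, $(3,5,7)$.

\begin{proposition}
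  There is a continuous positive density $f$ on $\R$, with mean zero, variance
  one and all moments finite, such that $0<f^{*n}(0)<\infty$ for all $n$ and
  \[
    \limsup_{n\to\infty}\Pr[a,b,c\text{ are intransitive}\mid\cE_0]\ge2/9\;.
  \]
\end{proposition}

\begin{proof}
  The total mass and the variance can be normalized at the end. We construct
  $f=\sum_{k\ge1}u_k$, where $u_1$ is the standard Gaussian density, and write
  $f_k:=u_1+\cdots+u_k$.

  Fix $k\ge2$ and let $n_k:=3k+1$. Take $x_1,\ldots,x_6$ linearly independent
  over $\mathbb Q$ and close to $-4,-3,\ldots,1$. Consider the three $n_k$-sided
  dice with face values
  \[
    (x_2,x_4,x_9)\;,\qquad(x_1,x_6,x_8)\;,\qquad(x_3,x_5,x_7)\;,
  \]
  each with multiplicities $(k,k,k+1)$, where $x_7,x_8,x_9$ are chosen to make
  the face-sums zero. These three numbers are close to $2,3,4$ times $k/(k+1)$,
  so $x_1<\cdots<x_9$. Dilate so that all $|x_i|\ge k+1$. For large $k$ the three
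  dice form a cycle, each beating the next on a fraction $5/9+o(1)$ of the pairs
  of faces. By linear independence and $\gcd(k,k+1)=1$, they are the only
  nonempty zero-sum multisets of at most $n_k$ of the points $x_i$.

  Let $u_k$ consist of nine disjoint symmetric triangular bumps of width
  $w_k\le1$, centered at the $x_i$. Give them total mass $p_k$, with masses
  proportional to $k$ for $i\le6$ and to $k+1$ for $i\ge7$. Then $u_k$ has mean
  zero. For small $w_k$, we have $u_k^{*n}(0)=0$ when $n<n_k$, while
  $u_k^{*n_k}(0)$ is a positive constant times $1/w_k$. Perturbations of the three
  dice above contribute equally to this value, and nothing else contributes.

  First choose $p_k\le2^{-k}(1+\max_i|x_i|)^{-k}$ so small that, for every
  $n\le n_k$, the mixed terms in the binomial expansion of
  $(f_{k-1}+u_k)^{*n}(0)$ total at most $2^{-k}$. This can be done independently
  of $w_k$, because $\int f_{k-1}\le2$ and so they total at most
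  $4^np_k\sup f_{k-1}$. Then choose $w_k$ so small that also
  $u_k^{*n_k}(0)\ge k\big(f_{k-1}^{*n_k}(0)+1\big)$.

  The sum defining $f$ is locally finite, so $f$ is continuous. It is positive,
  has all moments finite by the choice of $p_k$, and has mean zero. Whenever
  $n<n_k$, we have $f_k^{*n}(0)\le f_{k-1}^{*n}(0)+2^{-k}$. By monotone
  convergence, every $f^{*n}(0)$ is finite and
  \[
    f^{*n_k}(0)\le u_k^{*n_k}(0)+f_{k-1}^{*n_k}(0)+1\le(1+1/k)\,u_k^{*n_k}(0)\;.
  \]
  Thus, under \eqref{eq:law} with $n=n_k$, a die is a perturbation of each of the
  three dice above with probability $1/3-o(1)$. Three independent dice are of
  three different kinds with probability $2/9-o(1)$, and in that case they form a
  cycle.
\end{proof}

\end{document}
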